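# The 3D index of Dehn fillings of the Whitehead link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gang conjectured that a $q$-multisum, the 3D index, decides whether a Dehn filling is hyperbolic. We prove this for every closed Dehn filling of the Whitehead link. For non-hyperbolic fillings the multisum diverges or collapses to $0$, $1$ or $2$. For hyperbolic fillings it is an infinite series that determines the volume. This also answers a question of Celoria on the figure-eight knot.

## 1. Introduction

The tetrahedron index of Dimofte, Gaiotto and Gukov [6] is the $q$-series

$$J(a,b)=\sum_{n\ge0}\frac{(-1)^nq^{\frac{n(n+1)}2+a(n+\frac b2)}}{(q)_n(q)_{n+b}},\qquad a,b\in\mathbb Z,\tag{1.1}$$

where $(x)_n=(x;q)_n=\prod_{k=0}^{n-1}(1-xq^k)$ and $1/(q)_n=0$ for $n<0$. It is written $I_\Delta(-a,b)$ in [6]. Summing products of these series, with one factor for each tetrahedron of an ideal triangulation, gives the 3D index $I_M(\gamma)$ of a cusped 3-manifold $M$ at a class $\gamma\in H_1(\partial M)$.

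Gang and Yonekura [12] extended the index to closed manifolds. Put $p=-q^{1/2}$. To fill a cusp along a primitive class $\alpha$, one sums the index against

$$K_\alpha(\gamma)=\begin{cases}\frac12(p^k+p^{-k})&\text{if }\gamma=k\alpha,\\ -\frac12(-1)^{|\gamma|}&\text{if }\det(\alpha,\gamma)=\pm2,\\ 0&\text{otherwise,}\end{cases}$$

where $|\gamma|$ is the greatest common divisor of the coordinates of $\gamma$. In 2018, Gang [10] conjectured that the result is an infinite series $1+\cdots$ when the filling is hyperbolic. Otherwise it should be $0$, $1$ or divergent, with $0$ for lens spaces. Later work in physics added the value $2$ for some Seifert fibred spaces [5], [11].

The evidence has been mostly numerical. Celoria, Hodgson and Rubinstein [4] proved the filling formula for suitable triangulations when a cusp remains. They also evaluated the closed sum for surgeries on the trefoil and for $0$-surgery on the figure-eight knot $4_1$. Celoria [3] asked for proofs at the other exceptional slopes of $4_1$. We know of no earlier proof that the index of a closed manifold is an infinite series. For cusped manifolds, asymptotics involving the volume are conjectured in [15] and [16].

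We treat all closed fillings $W(\alpha_1,\alpha_2)$ of the Whitehead link complement $W$. They include all surgeries on twist knots, as well as the Weeks manifold. The slope $P/Q$ is the class $P\mu+Q\lambda$, with signs chosen so that $W(-1)$ is the complement of $4_1$. We show in Section 3 that the index of this surgery presentation is

$$I_{\alpha_1,\alpha_2}(q)=\sum_{\substack{a_1+a_4=a_2+a_3\\ b_1+b_2+b_3+b_4=0}}K_{\alpha_1}(\gamma_1)K_{\alpha_2}(\gamma_2)\,p^{a_1+a_4}\prod_{i=1}^4J(a_i,b_i),\tag{1.2}$$

where $\gamma_j=(4f_j-2m_j)\mu+f_j\lambda$ and

$$f_1=a_2-a_1,\quad f_2=a_3-a_1,\quad m_1=b_2+b_4,\quad m_2=b_3+b_4.$$

A multisum *converges* if the lowest exponents of its nonzero summands tend to infinity.

By Martelli and Petronio [20], the non-hyperbolic fillings are exactly those in Table 1, up to exchanging the slopes. Here $\Delta$ is the geometric intersection number. Pairs in the first two rows are excluded from the later rows.

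| $(\alpha_1,\alpha_2)$ | $W(\alpha_1,\alpha_2)$ | $I_{\alpha_1,\alpha_2}(q)$ |
|---|---|---|
| $(0,\alpha)$, $(4,\alpha)$ | various | diverges |
| $(1,6)$, $(3,3)$, $(-1,-4)$, $(-2,-2)$, $(5,\frac43)$, $(\frac52,\frac72)$ | reducible or toroidal | diverges |
| $(\infty,\alpha)$ | lens space | $0$ |
| $(1,\alpha)$, $\Delta=\Delta(\alpha,6)$ | Seifert over $S^2(2,3,\Delta)$ | $0,2,1$ for $\Delta=1,2,\ge3$ |
| $(2,\alpha)$, $\Delta=\Delta(\alpha,4)$ | Seifert over $S^2(2,4,\Delta)$ | $0,2,1$ for $\Delta=1,2,\ge3$ |
| $(3,\alpha)$, $\Delta=\Delta(\alpha,3)$ | Seifert over $S^2(3,3,\Delta)$ | $0,1$ for $\Delta=1,\ge2$ |
| $(-1,-1)$, $(-1,-2)$, $(-1,-3)$, $(5,\frac32)$ | small Seifert | $1$ |

*Table 1.*

**Theorem 1.1.** *The last column of Table 1 is correct.*

Fix $\omega\in C_c^\infty(1,2)$ with integral $1$. For a function $F$ on $(0,\infty)$, let

$$\mathcal M_T(F,v)=\frac1T\int F(s)\,e^{2ivs}\,\omega(s/T)\,ds.$$

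**Theorem 1.2.** *Suppose that $Y=W(\alpha_1,\alpha_2)$ is hyperbolic. Then (1.2) converges to a series $1+O(q^{1/2})$, and this series converges for $|q|<1$. Put $F(s)=I_{\alpha_1,\alpha_2}(e^{-1/s})$. As $T\to\infty$, the mean $\mathcal M_T(F,v)$ tends to $0$ if $v>\operatorname{Vol}(Y)$ and to a positive number if $v=\operatorname{Vol}(Y)$. In particular, $I_{\alpha_1,\alpha_2}(q)$ is an infinite series and determines $\operatorname{Vol}(Y)$.*

Gang stated his conjecture for manifolds with one cusp. Filling one cusp of $W$ along $-1$ recovers the usual index of $4_1$, so we obtain the following answer to Celoria's question.

**Corollary 1.3.** *Gang's conjecture holds in its original form for every slope on $4_1$, with the two-tetrahedron triangulation.*

Our results concern the presentation (1.2). We prove neither the conjecture for arbitrary manifolds nor the independence of the index from the presentation.

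Section 2 collects the facts about $J$ that we need. Section 3 derives (1.2) and decides when it converges. Sections 4 and 5 contain the proofs of the two theorems.

## 2. Preliminaries

We use four identities from [6], proved in [13]. They are the generating function, triality, the quadratic identity and the pentagon identity:

$$G_a(z):=\sum_bJ(a,b)z^b=\frac{(q^{1+a/2}/z)_\infty}{(q^{a/2}z)_\infty},\tag{2.1}$$

$$J(a,b)=J(b,a)=p^{-a}J(-a,b-a),\tag{2.2}$$

$$\sum_tq^tJ(t,b)J(t+c,b)=\delta_{c,0},\tag{2.3}$$

$$J(a_1,b_1+a_2)J(a_2,b_2+a_1)=\sum_tq^tJ(a_1+t,b_1)J(a_2+t,b_2)J(t,b_1+b_2).\tag{2.4}$$

We also need the orthogonality of the continuous $q$-Hermite polynomials [18, §13.1]. After the weight is expanded by the Jacobi triple product, it becomes the finite identity

$$\sum_{\substack{r_1+r_2=R,\ r_3+r_4=R'\\ A\text{ even}}}\frac{(-1)^{A/2}q^{A(A+2)/8}}{(q)_{r_1}(q)_{r_2}(q)_{r_3}(q)_{r_4}}=\frac{\delta_{R,R'}}{(q)_R},\qquad A=r_2-r_1+r_4-r_3.\tag{2.5}$$

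Subtract $n=\min(a,b,0)$ from each entry of $(a,b,0)$, and write the results as $a^*\ge b^*\ge0$ and $0$. By (2.2) and (1.1),

$$J(a,b)=p^{-n}J(a^*,b^*),\qquad 2\deg J(a,b)=-n+a^*b^*,\tag{2.6}$$

where $\deg$ is the lowest exponent of $q$. We have $b^*=0$ exactly on the union $\mathcal R$ of the rays spanned by $(1,0)$, $(0,1)$ and $(-1,-1)$.

Define

$$C(\sigma,b;f,m)=J\Big(\frac{\sigma+f}2,\frac{b+m}2\Big)J\Big(\frac{\sigma-f}2,\frac{b-m}2\Big),$$

taken to be $0$ if an argument is not an integer. For $\sigma\equiv\sigma'\pmod2$ and $n\in\mathbb Z$, let

$$\Pi_n(\sigma,b)=\Pi_n(\sigma,b;\sigma',b')=\sum_{f,m,m'}K_{(n,1)}(m+m',f)\,C(\sigma,b;f,m)\,C(\sigma',b';f,m').$$

Define $\Pi_\infty$ in the same way with $K_{(1,0)}$. No two rays of $\mathcal R$ are opposite, so $\deg C$ grows quadratically in $(f,m)$ and these sums converge.

The next lemma evaluates them. Its proof uses the Laplace transform idea of [1], and (2.7) is a case of the confining $SU(2)$ dualities known in physics.

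**Lemma 2.1.** *We have $\Pi_\infty=0$ and*

$$\Pi_2(\sigma,b)=\delta_{b,b'}\,J\Big(\frac{\sigma+\sigma'}2,b\Big),\tag{2.7}$$

$$\Pi_{n-1}(\sigma,b+\sigma)=\sum_tq^tJ(t,b)\,\Pi_n(\sigma+2t,b),\tag{2.8}$$

$$\Pi_{n+1}(\sigma,b)=\sum_tJ(t,b)\,\Pi_n(\sigma-2t,b+\sigma-2t).\tag{2.9}$$

*Proof.* Expand each of the four factors as

$$J(a,b)=\sum_{r-\bar r=b}\frac{q^{a(r+\bar r)/2}}{(q;q)_r(q^{-1};q^{-1})_{\bar r}}.$$

Define $R,R',A$ as in (2.5), and $\bar R,\bar R',\bar A$ likewise. Then $R-\bar R=b$, $R'-\bar R'=b'$ and $m+m'=A-\bar A$. The product of the numerators is

$$q^{(\sigma(R+\bar R)+\sigma'(R'+\bar R'))/4}\,q^{f(A+\bar A)/4}.$$

For $n=2$, summing the second factor against the kernel over $f\equiv\sigma\pmod 2$ gives

$$\frac{(-1)^\sigma}2\sum_{\substack{\varepsilon,\bar\varepsilon=\pm1\\ A+\varepsilon\equiv\bar A+\bar\varepsilon+2\sigma\ (4)}}\varepsilon\bar\varepsilon\,q^{((A+\varepsilon)^2-(\bar A+\bar\varepsilon)^2)/8}.$$

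The expanded sum converges because $\bar A^2\le2\sum\bar r_i^2$. For fixed $R,R'$, put

$$H_c(q)=\sum_{A+\varepsilon\equiv c\ (4)}\frac{\varepsilon\,q^{((A+\varepsilon)^2-1)/8}}{\prod_i(q)_{r_i}},$$

summed over $\varepsilon$ and the $r_i$. Exchanging $r_1\leftrightarrow r_2$ and $r_3\leftrightarrow r_4$ changes the sign of $A$. Hence $H_{-c}=-H_c$, so $H_0=H_2=0$, and $H_1$ is the left side of (2.5). The barred variables give the same sums with $q^{-1}$ in place of $q$. Thus

$$\Pi_2(\sigma,b)=\delta_{b,b'}\sum_{R-\bar R=b}\frac{q^{(\sigma+\sigma')(R+\bar R)/4}}{(q;q)_R(q^{-1};q^{-1})_{\bar R}},$$

which is (2.7).

For $\Pi_\infty$, the sum over $f$ is zero if $\sigma$ is odd. If $\sigma$ is even, it is

$$-\tfrac12(-1)^{A-\bar A}(q^{A/2}-q^{-A/2})(q^{\bar A/2}-q^{-\bar A/2}).$$

This is odd in $A$, so $\Pi_\infty=0$.

Identity (2.4) says that

$$C(\sigma,b+\sigma;f,m-f)=\sum_tq^tJ(t,b)\,C(\sigma+2t,b;f,m).$$

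Inverting it with (2.3) gives

$$C(\sigma,b;f,m)=\sum_tJ(t,b)\,C(\sigma-2t,b+\sigma-2t;f,m-f).$$

Since $K_{(n,1)}(x,f)=K_{(n-1,1)}(x-f,f)$, these two identities imply (2.8) and (2.9). All rearrangements are justified by (2.6). In particular, $\deg J(t,b)$ grows quadratically as $t\to-\infty$, and $\deg C(\sigma,b;f,m)\ge\max(0,-\sigma/2)$ for all $b,f,m$. ∎

We next consider $q=e^{-1/s}$ with $s$ real and large. Write $Z=q^{a/2}e^{i\theta}$. For $\chi\in C_c^\infty(\mathbb C\setminus\{0,1\})$, let

$$J^\chi(a,b)=\frac1{2\pi}\int_0^{2\pi}\chi(Z)\,G_a(e^{i\theta})\,e^{-ib\theta}\,d\theta.$$

**Lemma 2.2.**

(a) *For $a\ge b\ge0$ and any fixed integer $N\ge0$,*
$$|J(a,b)|\le e^{Cs}q^{ab/2}\quad\text{and}\quad|J(a,b)|\le C_Ns^{2N+1}q^{Nb}.$$

(b) *Near each $Z_0\ne1$ there is a branch of $\operatorname{Li}_2$ such that, for $a\in\mathbb Z$,*
$$G_a(e^{i\theta})=|1-Z|^{-1}\exp\big(2i\operatorname{Im}(s\operatorname{Li}_2(Z)+\epsilon(Z,s))\big).$$
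*Here $\epsilon$ is holomorphic in $Z$ and $\partial_s^k\epsilon=O(s^{-1-k})$.*

(c) *Suppose that $\chi(Z)=1$ whenever $e^{-R}\le|Z|\le e^R$ and $|1-Z|^2\ge e^{-R}/2$. Then $J(a,b)-J^\chi(a,b)=O(s^{-\infty})$, uniformly for $|a|,|b|\le Rs$.*

*Proof.* The relation $G_a(qz)=(1-q^{a/2}z)(1-q^{a/2}/z)G_a(z)$ gives

$$q^bJ(a,b)=(1+q^a)J(a,b)-q^{a/2}\big(J(a,b-1)+J(a,b+1)\big).\tag{2.10}$$

(a) The first bound follows from (1.1), since $(-q)_\infty/(q)_\infty\le e^{Cs}$. If $a>2N$, the second is Cauchy's estimate on $|z|=q^{-N}$, where $|G_a(z)|\le(1-q^{1/2})^{-2N-1}$. The cases $1\le a\le2N$ follow from $N=0$, and the case $a=0$ follows from (2.10) and (2.6).

(b) If $Z_0\notin[1,\infty)$, Euler–Maclaurin summation gives

$$-\log(Z)_\infty=s\operatorname{Li}_2(Z)-\tfrac12\log(1-Z)+O(1/s).$$

This holds for $s$ in a thin complex sector, so it may be differentiated. If $Z_0>1$, use $G_a(z)=p^{-a}z^aG_{-a}(z)$, which follows from (2.2), together with the inversion formula for $\operatorname{Li}_2$.

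(c) For a smooth function $\varphi(\theta)$, set $\Lambda(\varphi)=\sum_k\hat\varphi(k)J(a,b-k)$. Then $J-J^\chi=\Lambda(1-\chi)$, and $\Lambda(\varphi)=O(s)$ by (a) and (2.6). With $g=|1-Z|^2$, equation (2.10) gives $\Lambda(g\varphi)=\sum_k\hat\varphi(k)q^{b-k}J(a,b-k)$. It also shows that the terms with $|k|>\sqrt s$ contribute $O(s^{-\infty})$. Expanding $q^{-k}$ in the other terms yields

$$\Lambda((g-q^b)\varphi)=q^b\sum_{n=1}^{N-1}\frac{\Lambda((-i\partial_\theta)^n\varphi)}{n!\,s^n}+O(s^{1-N}).$$

So a bound $\Lambda=O(s^r)$ on all $C^\infty$-bounded families supported in $\{g\le q^b/2\}$ improves to $O(s^{r-1})$. The function $1-\chi$ is supported there, and (c) follows by iteration. ∎

The phase $\Phi=2s\operatorname{Im}\operatorname{Li}_2(Z)-b\theta$ given by (b) satisfies, at fixed $a$ and $b$,

$$\partial_\theta\Phi=-2s\log|1-Z|-b,\qquad\partial_s\Phi=2D(Z).\tag{2.11}$$

Here $D$ is the Bloch–Wigner dilogarithm. It tends to $0$ at $0$, $1$ and $\infty$, and $D(1-Z)=-D(Z)$.

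## 3. $I_W(\gamma_1,\gamma_2)$ and $I_{\alpha_1,\alpha_2}(q)$

The manifold $W$ is glued from a regular ideal octahedron. Cut the octahedron along a diagonal into four tetrahedra with shapes $w_1,\dots,w_4$, as in [21, §6]. The edge equations are

$$w_1w_2w_3w_4=1,\qquad(1-w_1)(1-w_2)=(1-w_3)(1-w_4).$$

On the first cusp, $\mu$ has holonomy $-w_2w_3(1-w_1)/(1-w_3)$, and $\lambda$, with our orientation, has holonomy $(w_2w_3)^{-2}$. For the second cusp, exchange $w_3$ and $w_4$.

We cut along another diagonal. With $w'=1/(1-w)$ and $w''=1-1/w$, the new shapes are

$$z_1=w_1'w_2'',\quad z_2=w_3'w_4'',\quad z_3=w_3''w_4',\quad z_4=w_1''w_2'.$$

They all equal $i$ at the complete structure. Put $Z_i=1-z_i$ and $\nu=4\mu+\lambda$. By substitution, the edge equations become

$$z_1z_2z_3z_4=1,\qquad Z_1Z_4=Z_2Z_3.\tag{3.1}$$

The holonomies of $(\mu,\nu)$ become $(Z_2/Z_1,(z_2z_4)^2)$ on the first cusp and $(Z_3/Z_1,(z_3z_4)^2)$ on the second.

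The index of a triangulation is a sum over integral $Q$-normal classes, modulo tetrahedral solutions [14]. Here these classes are the points $\mathbf x=(a_i,b_i)_{i=1}^4$ satisfying the two conditions in (1.2), where $a_i$ and $b_i$ are the coefficients of $\log z_i$ and $\log z_i'$. The class $\mathbf x$ has boundary $f_j\nu-2m_j\mu=\gamma_j$ and formal Euler characteristic $-(a_1+a_4)$. Thus

$$I_W(\gamma_1,\gamma_2)=\sum_{\partial\mathbf x=(\gamma_1,\gamma_2)}p^{a_1+a_4}\prod_{i=1}^4J(a_i,b_i),$$

and filling both cusps gives (1.2).

Let $L\subset\mathbb R^8$ be the space of real classes with $\gamma_j\in\mathbb R\alpha_j$ for $j=1,2$. The nonzero summands of (1.2) lie within bounded distance of $L$. Choose $\alpha_j^*$ with $\det(\alpha_j,\alpha_j^*)=1$, and put

$$k_j=|\det(\gamma_j,\alpha_j^*)|,\qquad e=\sum_i\Big(\frac{a_i}2-\min(a_i,b_i,0)\Big).$$

By (2.6), twice the degree of a summand is at least $e-k_1-k_2+\sum a_i^*b_i^*$, with equality on $L$. The three families in the next proof reproduce boundary slopes found in [8].

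**Lemma 3.1.** *The sum (1.2) diverges for the first two rows of Table 1. For all other pairs it converges, and:*

(a) *every nonzero point of $L\cap\mathcal R^4$ has four nonzero components $(a_i,b_i)$;*

(b) *for some $N$, $C$ and $c_0>0$, every nonzero summand satisfies $e-k_1-k_2+2N\sum b_i^*\ge c_0|\mathbf x|-C$.*

*Proof.* On $\mathcal R^4$ we have $e=\frac12\sum|a_i|$. The multiples of

$$((0,0),(1,0),(0,0),(1,0))\quad\text{and}\quad((-1,-1),(-1,-1),(0,1),(0,1))$$

give infinitely many summands of degree $0$ when $\alpha_1=4$ and $\alpha_2=0$, respectively. So assume that neither slope is $0$ or $4$, and let $\mathbf x\in L\cap\mathcal R^4$ be nonzero.

If all $b_i$ vanish, then $\gamma_j=f_j\nu$ forces $f_j=0$. So all $a_i$ are equal and positive, and $e-k_1-k_2=e>0$.

Otherwise some $b_i$ is negative. The permutations preserving $\{\{1,4\},\{2,3\}\}$ only exchange the $\gamma_j$ and change their signs. We may therefore assume that $(a_1,b_1)=(-c,-c)$ with $c>0$, and that $a_i\ge-c$ for all $i$. Then $a_4\ge0$, since otherwise every $b_i$ would be negative.

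Now distinguish whether none, one or both of $a_2,a_3$ are negative. In the first case, $b_2b_3=0$ forces a slope $4$. In the second, if the negative entry equals $-c$, then a slope is $0$. Up to symmetry, the following possibilities remain, where $x,y>0$ and $c=x+y$.

| $\mathbf x$ | $\gamma_1$ | $\gamma_2$ |
|---|---|---|
| $(-c,-c),(0,x),(0,y),(c,0)$ | $(2x+4y,\,c)$ | $(4x+2y,\,c)$ |
| $(-c,-c),(-x,-x),(0,c+x),(y,0)$ | $(2x+4y,\,y)$ | $(2y,\,c)$ |
| $(-c,-c),(-x,-x),(-y,-y),(0,2c)$ | $(-2x,\,y)$ | $(-2y,\,x)$ |

This proves (a). Scale so that $x$ and $y$ are coprime integers. Then $e=c$, and $k_j$ is $2$ or $1$ according as the second coordinate of $\gamma_j$ is even or odd. Hence $e\le k_1+k_2$ exactly for the following slopes:

- $(3,3)$ and $(\frac72,\frac52)$ in the first row;
- $(6,1)$ and $(5,\frac43)$ in the second row;
- $(-2,-2)$ and $(-1,-4)$ in the third row.

For these pairs (1.2) diverges. For the other pairs, $e-k_1-k_2$ is positive at the nonzero points of $L\cap\mathcal R^4$. By compactness, $e-k_1-k_2+2N\sum b_i^*$ is positive on $L\setminus\{0\}$ for large $N$. This function is homogeneous and Lipschitz, which gives (b). Convergence follows from $a^*b^*\ge2Nb^*-N^2$. ∎

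The same proof shows that, for $\alpha\ne0,4$ and each fixed $\gamma$, the multisum

$$\mathcal A_\alpha(\gamma)=\sum_{\gamma_1}K_\alpha(\gamma_1)I_W(\gamma_1,\gamma)$$

converges.

We also need the representations attached to (3.1). Write

$$(Z_1,Z_2,Z_3,Z_4)=\Big(\frac y{M_1M_2},\frac{yM_1}{M_2},\frac{yM_2}{M_1},yM_1M_2\Big),\qquad X_j=M_j+M_j^{-1}.\tag{3.2}$$

For $y\ne0$, the equations (3.1) reduce to

$$y^3-X_1X_2y^2+(X_1^2+X_2^2-2)y-X_1X_2=0.\tag{3.3}$$

Let $\mathcal S$ be the surface of such triples $(y,M_1,M_2)$. The group $\pi_1W$ is generated by two meridians $g_1,g_2$. For every irreducible $SL_2(\mathbb C)$ representation, the traces $X_1,X_2,y$ of $g_1,g_2,g_1g_2$ satisfy the same irreducible cubic (3.3) [19].

**Lemma 3.2.** *The holonomy at a point of $\mathcal S$ lifts to a representation $\rho$ in $SL_2(\mathbb C)$ with $\operatorname{tr}\rho(g_1g_2)=y$. The eigenvalues of $(\mu,\nu)$ under $\rho$ are $(M_1,z_2z_4)$ on the first cusp and $(M_2,z_3z_4)$ on the second.*

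*Proof.* The cubic stays irreducible over the degree four extension $\mathbb C(M_1,M_2)$ of $\mathbb C(X_1,X_2)$. So $\mathcal S$ is irreducible, and hence connected. The complete structure lifts, so every holonomy lifts. There is a unique lift with meridian eigenvalues $M_1,M_2$.

The eigenvalues of $\nu$ are as stated up to constant signs. At the complete structure, $z_2z_4=z_3z_4=-1$ and the longitudes have trace $-2$ [2]. This fixes the signs.

Finally, $\operatorname{tr}\rho(g_1g_2)$ is a root of (3.3) in the function field of $\mathcal S$. At $M_2=1$ the cubic is $(y-X_1)(y^2-X_1y+2)$, whose discriminant is not a square in $\mathbb C(M_1)$. So the cubic extension is not Galois, and its only root is $y$. ∎

## 4. Proof of Theorem 1.1

*Proof of Theorem 1.1.* Lemma 3.1 covers the first two rows of Table 1. For the others,

$$I_{\alpha_1,\alpha_2}(q)=\sum_\gamma K_{\alpha_2}(\gamma)\,\mathcal A_{\alpha_1}(\gamma).\tag{4.1}$$

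Write $\gamma=f\nu-2m\mu$. Grouping the first two and the last two factors in $I_W$ gives

$$\mathcal A_{4-n}(\gamma)=\sum_\sigma p^{\sigma+f}\,\Pi_n(\sigma,-m;\sigma+2f,m).$$

The same formula with $\Pi_\infty$ shows that $\mathcal A_\infty=0$, which is the third row.

For the slope $2$, (2.7) and (2.1) give

$$\mathcal A_2(\gamma)=\delta_{m,0}\sum_kp^kJ(k,0)=\delta_{m,0}\,G_0(p)=\delta_{m,0}.$$

For the slope $3$, (2.8) and (2.3) give $\Pi_1(\sigma,b)=\delta_{\sigma,-\sigma'}\,\delta_{b,b'+\sigma}$. Hence $\mathcal A_3(\gamma)=\delta_{f,2m}$.

For the slope $1$, (2.9) gives

$$\Pi_3(\sigma,b)=J(t,b)\,J\Big(\frac{\sigma+\sigma'}2-t,b'\Big),\qquad2t=\sigma+b-b',\tag{4.2}$$

with the value $0$ if $t\notin\mathbb Z$. Thus

$$\begin{aligned}\mathcal A_1(\gamma)&=\sum_tp^{2t+2m+f}J(t,-m)J(t+2m+f,m)\\&=p^{m+f}\sum_tq^{t+m}J(t+m,m)J(t+2m+f,m)&&\text{(by (2.2))}\\&=\delta_{f,-m}&&\text{(by (2.3)).}\end{aligned}$$

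So $\mathcal A_1$, $\mathcal A_2$ and $\mathcal A_3$ are the indicator functions of $\mathbb Z(6\mu+\lambda)$, $\mathbb Z(4\mu+\lambda)$ and $2\mathbb Z(3\mu+\lambda)$. In (4.1), the class $\gamma=0$ contributes $1$. If $\Delta=1$, two further classes each contribute $-\frac12$. If $\Delta=2$ and $\alpha_1\ne3$, two further classes each contribute $\frac12$. No other class contributes, and the next three rows follow.

For the last row, define

$$E(x,y)=\sum_kJ(k,y-k)\,J(x-k,k-x-y).$$

The substitution $k\to x-k$ shows that $E(x,y)=E(x,-y)$. For the slope $5$,

$$\begin{aligned}\mathcal A_5(\gamma)&=\sum_kp^{2k-f}J(k+f-m,2k-m)\,J(k+m-2f,2k+m-2f)\\&\qquad\text{(apply (2.8) twice to $\Pi_1$ and put $\sigma=-2k$)}\\&=E(m-f,2f-m)\qquad\text{(by (2.2)).}\end{aligned}$$

For the slope $-1$,

$$\begin{aligned}\mathcal A_{-1}(\gamma)&=\sum_{t,g,h}p^{2g+2t+f}J(t,-m)\,J(g-h,2g-m)\\&\qquad\times J(g+2h-m,2g+2h-m)\,J(t+f+m-h,m)\\&\qquad\text{(apply (2.9) twice to (4.2) and put $\sigma=2g+2t$)}\\&=\sum_gp^{2g+f-m}J(g-f,2g-m)\,J(g+2f-m,2g+2f-m)\\&\qquad\text{(sum over $t$ using (2.2) and (2.3))}\\&=E(f,m-2f)\qquad\text{(by (2.2)).}\end{aligned}$$

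The triple sum converges by the argument of Lemma 3.1. Indeed, a direction in which all four factors stay near $\mathcal R$ has $t\ge\max(0,h)$, and either $h\le g=0$ or $h=-g>0$. The degree then grows like $t-h$ or $t$, respectively.

In terms of $\gamma=P\mu+Q\lambda$ with $P$ even, we have proved that

$$\mathcal A_{-1}(\gamma)=E\Big(Q,\frac P2\Big),\qquad\mathcal A_5(\gamma)=E\Big(Q-\frac P2,\frac P2\Big).\tag{4.3}$$

These functions are invariant under $(P,Q)\mapsto(-P,Q)$ and $(P,Q)\mapsto(-P,Q-P)$, respectively. The kernel is $GL_2(\mathbb Z)$-invariant. Hence $I_{-1,-n}=I_{-1,n}=1$ for $n=1,2,3$, and $I_{5,3/2}=I_{5,3}=1$. ∎

## 5. Proof of Theorem 1.2

*Proof of Theorem 1.2.* Write $\alpha_j=P_j\mu+Q_j\lambda$ with $Q_j\ge1$. Put $N_j=4Q_j-P_j$, so that $\alpha_j=Q_j\nu-N_j\mu$. By Lemma 3.1, the degrees in (1.2) grow at least linearly. Taking absolute values in the series (1.1) for $J(a^*,b^*)$ then gives absolute convergence for $|q|<1$.

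**Step 1: the constant term.** Since $\sum b_i=0$, we have

$$e\ge\tfrac12\sum|a_i|\ge|f_j|,\qquad e\ge\tfrac12\sum|a_i-b_i|\ge|m_j-f_j|.$$

Suppose first that neither slope is $-1$ or $5$. If $\gamma_j=k\alpha_j$, these inequalities give $e\ge|k|\max(Q_j,|Q_j-P_j/2|)\ge2|k|$. If $\gamma_j\notin\mathbb Z\alpha_j$, the kernel is a constant. So every summand has nonnegative degree. A summand of degree $0$ with $\mathbf x\ne0$ would lie in $L\cap\mathcal R^4$ and have $e=k_1+k_2$, which Lemma 3.1 excludes. The summand at $\mathbf x=0$ is $1+O(q)$.

If $\alpha_1$ is $-1$ or $5$, we use (4.1) and (4.3). By (2.6), twice the degree of the $k$th term of $E(x,y)$ is at least

$$\max(0,-k,k-y)+\max(0,k-x,x+y-k)\ge\max(|x|,|y|/2).\tag{5.1}$$

For $\gamma=n\alpha_2\ne0$, the right side exceeds $|n|$ unless $(\alpha_1,\alpha_2)$ is in Table 1. It is positive for every $\gamma\neq0$, and $E(0,0)=1+O(q)$. So again the series is $1+O(q^{1/2})$.

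**Step 2: removing degenerate shapes.** Fix $v\ge\operatorname{Vol}(Y)$ and let $T\le s\le2T$. Call a function *negligible* if its mean $\mathcal M_T(\cdot,v)$ is $O(T^{-\infty})$. We use the stationary and non-stationary phase theorems of [17, §7.7].

By Lemma 3.1(a) and compactness, there is $c>0$ such that every large $\mathbf x$ within bounded distance of $L$ satisfies

$$\max_ib_i^*\ge c|\mathbf x|\quad\text{or}\quad\min_ia_i^*\ge c|\mathbf x|.\tag{5.2}$$

The point $(-\log|Z|,-\log|1-Z|)$ has $b^*\le\log2$, and $D(Z)\to0$ as its $a^*$ tends to infinity. So the following holds for large $R$.

$(*)$ *If such an $\mathbf x$ has $|\mathbf x|\ge RT$, and if $|Z_i|=q^{a_i/2}$ and $\big|b_i+2s\log|1-Z_i|\big|\le T$ for all $i$, then $\sum|D(Z_i)|<v/2$.*

Take $R$ large and $\chi\ge0$ as in Lemma 2.2(c). Let $F^\chi$ be (1.2) with $J^\chi$ in place of $J$. We claim that $F-F^\chi$ is negligible. Lemma 2.2(c) handles the terms with $|\mathbf x|\le RT$.

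Consider a term of $F^\chi$ with $|\mathbf x|>RT$. Its mean is an oscillatory integral in $(\theta_1,\dots,\theta_4,s)$, and it vanishes unless all $a_i=O(T)$. By (2.11) and $(*)$, the phase is uniformly non-stationary. Its $\theta$-gradient also grows linearly in the $b_i$. So the mean is $O(|\mathbf x|^{-\infty})$, and these terms are negligible in total.

Now consider the terms of $F$ with $|\mathbf x|>RT$. Those satisfying the first alternative in (5.2) have exponentially small sum, by the first bound of Lemma 2.2(a). By the second bound and Lemma 3.1(b), every term is $O(T^Cq^{c_0|\mathbf x|/2})$. Given $n$, the terms with $|\mathbf x|>BT\log T$ therefore sum to $O(T^{-n})$ once $B$ is large.

Polynomially many terms remain, and they have $a_i^*\ge cRT$ for all $i$. Write each $J(a_i^*,b_i^*)$ as a Fourier coefficient of (2.1). Then every $|Z_i|$ is small, so by (2.11) the $s$-derivative of the total phase is at least $v$. In the variable $s/T$, the $k$th derivative of the amplitude is $O(T^{C'}\log^kT)$, with $C'$ depending on $B$ but not on $k$. Repeated integration by parts in $s$ proves the claim.

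**Step 3: an oscillatory integral.** In $F^\chi$, sum over the $b_i$ by Fourier inversion. This imposes $Z_1Z_4=Z_2Z_3$. It leaves a sum over $(a_1,f_1,f_2)$ and an integral over the arguments $\theta,\phi_1,\phi_2$ of $Z_1$, $Z_2/Z_1$ and $Z_3/Z_1$.

The signs $(-1)^{f_j}$ in the kernels cancel the sign of $p^{a_1+a_4}$. Omitting the subscript $j$, each cusp contributes

$$\sum_m(-1)^fK_\alpha(f\nu-2m\mu)\,e^{-im\phi}=\frac1{4Q}\sum_{\phi'}|t-t^{-1}|^2\exp\Big(2is\operatorname{Im}\frac{Nu^2}{4Q}\Big).$$

Here $\phi'$ runs over the lifts of $\phi$ to $\mathbb R/4\pi Q\mathbb Z$, and $u=-f/(2s)+i\phi'$ and $t=e^{u/2Q}$. The identity follows by detecting the conditions $2Qm-Nf\in\{0,\pm2\}$ with roots of unity.

Use the coordinates $(y,t_1,t_2)$ given by (3.2) with $M_j=t_j^{Q_j}$. Take a fine partition of unity by smooth functions of $(y,t_1+t_1^{-1},t_2+t_2^{-1})$. On each resulting patch, apply Lemma 2.2(b) and then Poisson summation in $(a_1,f_1,f_2)$. Up to a positive constant, we obtain a sum over $l\in\mathbb Z^3$ of integrals

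$$s^3\int_{\mathbb C^3}H\exp\Big(2i\operatorname{Im}\Big(s\Psi_l+\sum_i\epsilon(Z_i,s)\Big)\Big)\tag{5.3}$$

with respect to Lebesgue measure in $(\log y,u_1,u_2)$. The phase is

$$\Psi_l=\sum_i\operatorname{Li}_2(Z_i)+\sum_j\frac{N_ju_j^2}{4Q_j}+2\pi i\,l\cdot(\log Z_1,u_1,u_2),$$

and $H$ is a member of the partition of unity multiplied by

$$|y|^2\prod_j|t_j-t_j^{-1}|^2\prod_i\frac{\chi(Z_i)}{|1-Z_i|}.$$

The terms with large $l$ sum to $O(s^{-\infty})$. A point is critical for some $\Psi_l$ exactly when

$$z_1z_2z_3z_4=1,\qquad z_2z_4=t_1^{N_1},\qquad z_3z_4=t_2^{N_2}.\tag{5.4}$$

The function $2s\operatorname{Im}\Psi_l$ is homogeneous of degree one in $(s,a_1,f_1,f_2)$. So Euler's relation and (2.11) give $\operatorname{Im}\Psi_l=-\sum D(z_i)$ at a critical point.

A small patch is therefore negligible unless its centre satisfies (5.4) and $\sum D(z_i)=v$. For such a centre, the point $-2T(\log|Z_i|,\log|1-Z_i|)_i$ lies in $L$. Hence $(*)$ shows that all $\chi(Z_i)$ equal $1$ near the centre.

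**Step 4: only representations of $\pi_1Y$ contribute.** Let $\rho$ be the representation at such a centre. By Lemma 3.2, $\rho(\alpha_1)$ has eigenvalue $1$ and $\rho(\alpha_1^*)$ has eigenvalue $t_1^{\pm1}$. If $t_1\ne\pm1$, the peripheral image is diagonalizable, so $\rho(\alpha_1)=1$.

Suppose that $t_1=\pm1$, and let $w$ be $u_1$ minus its value at the centre. At fixed $y$ and $u_2$, the map $w\mapsto-w$ exchanges $Z_1$ with $Z_2$ and $Z_3$ with $Z_4$. Use the same branch in Lemma 2.2(b) for both members of each pair. The holomorphic function in the exponent of (5.3) is then even in $w$, apart from a constant multiple of $sw$. That multiple vanishes because the centre is critical.

Moreover, $H$ is $|w|^2$ times a smooth function of $\tau=w^2$ and the other variables. Since $|w|^2d^2w$ is a multiple of $d^2\tau$, the integral (5.3) is a smooth oscillatory integral in $\tau$. It is negligible unless $\partial_\tau\Psi_l=0$ at the centre.

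Put $\ell(M)=1-yX_2M+y^2M^2$, so that $z_2z_4=\ell(M_1)$ and $z_1z_3=\ell(M_1^{-1})$. At the centre,

$$\partial_\tau\Psi_l=\frac1{4Q_1}\Big(N_1-Q_1\frac{M_1\ell'(M_1)}{\ell(M_1)}\Big).\tag{5.5}$$

Near this point of $\mathcal S$, put the holonomies of $\mu$ and $\nu$ in upper triangular form, with upper right entries $\beta$ and $\beta'$. They commute, so

$$\beta'(M_1-M_1^{-1})=\beta\big(\ell(M_1)-\ell(M_1^{-1})\big).$$

Points with $M_1^2\ne1$ are dense in $\mathcal S$, so $\beta'=\beta\,\ell'(M_1)$ at the centre. Thus $\rho(\alpha_1)$ is a translation by a multiple of (5.5). The patch is therefore negligible unless $\rho(\alpha_1)=1$. The same argument applies to the second cusp.

The remaining centres give representations of $\pi_1Y$. The volume of such a representation is $\sum D(z_i)$ [9]. By volume rigidity [7, Theorem 6.1], it is at most $\operatorname{Vol}(Y)$, with equality only for the hyperbolic holonomy. This proves the assertion for $v>\operatorname{Vol}(Y)$.

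**Step 5: the hyperbolic holonomy.** Lift the holonomy of $Y$ to $SL_2(\mathbb C)$ and pull it back to $\pi_1W$. The result is irreducible, so its traces satisfy (3.3). Since $\pi_1Y$ is torsion-free, $y\ne0$. Since $\pi_1Y$ is not cyclic, neither meridian is trivial, so both are loxodromic.

By Lemma 3.2, this representation comes from a point of $\mathcal S$. As $\rho(\alpha_j)=1$, there are $t_j$ with $M_j=t_j^{Q_j}$ that satisfy (5.4). After complex conjugation if necessary, $\sum D(z_i)=\operatorname{Vol}(Y)$.

Every such critical point is nondegenerate. Indeed, a vector in the kernel of the Hessian solves (5.4) to first order. It defines a first-order deformation of $\rho$ in which each $\alpha_j$ keeps the eigenvalue $1$. The meridians are loxodromic, so the $\alpha_j$ remain trivial. By Weil's rigidity theorem [22], the traces $X_1,X_2,y$ are constant to first order. Since $M_j^2\ne1$, the vector is zero.

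So there are finitely many such points, and at least one. The real Hessian of $\operatorname{Im}\Psi_l$ has signature zero because $\Psi_l$ is holomorphic. The amplitude is positive because $t_j\ne\pm1$. By stationary phase, each point contributes

$$(\kappa+O(1/s))\,e^{-2is\operatorname{Vol}(Y)}\qquad\text{with }\kappa>0.$$

Hence $\mathcal M_T(F,\operatorname{Vol}(Y))$ has a positive limit. If the index were a polynomial in $q^{1/2}$, then $F(s)$ would converge as $s\to\infty$ and this limit would be $0$. ∎

*Proof of Corollary 1.3.* The function $E(Q,P/2)$ in (4.3) is the index of the two-tetrahedron triangulation of $4_1$ given in [14]. For $\alpha\ne0,\pm4$, Gang's sum therefore equals $I_{-1,\alpha}(q)$. By Theorems 1.1 and 1.2, it is $0$ for $\alpha=\infty$, it is $1$ for $\alpha=\pm1,\pm2,\pm3$, and it is an infinite series $1+\cdots$ otherwise.

For $x>0$, (5.1) shows that $k=2x$ gives the unique term of least degree in $E(x,2x)$. That degree is $x/2$, so the sum diverges for $\alpha=\pm4$. The value $1$ at $\alpha=0$ is proved in [4]. ∎
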